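# Non-Deterministic 2-Dimensional Temperature-1 Tile Assembly Systems Cannot Compute in Sublinear Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar tile assembly systems at temperature 1 without assuming that they are confluent (directed). We prove a dichotomy valid for every such system: some terminal assembly spreads over a whole arc of directions, or some terminal assembly is ultimately periodic along finitely many rays. When no terminal assembly spreads, a periodic one can be computed. Hence a system whose terminal assemblies stay within distance $o(n)$ of finitely many rays can neither count nor simulate Turing machines, however much non-determinism it uses. A shape with this geometry self-assembles at temperature 1 exactly when it is a finite union of arithmetic progressions. The proof gives a strategy that blocks all competing paths at once. Whether systems that do spread over an arc can compute remains open.

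**Keywords.** Tile assembly system; Non-cooperation; Non-confluent (undirected) system; Ultimately periodic; Semilinear set; Universal computation.

## 1 Introduction

The abstract Tile Assembly Model of Winfree [13] describes the self-assembly of DNA by square tiles that attach along matching glues. At temperature 2 a tile can be required to match two neighbours, and this cooperation suffices to simulate Turing machines. At temperature 1 any single match lets a tile attach. It has been conjectured since the early work on the model [12, 13] that planar temperature-1 systems cannot compute.

The conjecture is settled for *confluent* systems, those with a single terminal assembly. Doty, Patitz and Summers [5] proved that they assemble only semilinear sets, under a pumping hypothesis. Durand-Lose, Hoogeboom and Jonoska [6] described their terminal assembly as a grid or a finite union of combs. The pumping lemma of Meunier, Regnault and Woods [9] led to the classification by Meunier and Regnault [8], and Ivanov and Regnault [7] bounded the diameter of a finite terminal assembly linearly in the number of tile types.

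Without confluence the question is recorded as open in [7, 8], and the situation is different in kind. A non-deterministic path can verify a tiling by crashing into itself after each wrong guess [1], and Turing machines can be simulated with high probability [4]. So *some* terminal assemblies do compute. What matters is whether a system can force *all* of them to compute.

The lemma of [9] applies to such systems, but it only says that each long path can be pumped or blocked, and blocking one path may release others. Meunier and Woods [10] block all paths at once for the particular shapes in their simulation lower bound. For systems confined to a band of bounded width, Büchi automata describe all assemblies, at any temperature (see Becker et al. [2]).

In this paper we show that, at temperature 1, sublinear width gives no more power than bounded width. Call an assembly *narrow* if the directions in which it goes to infinity contain no arc. For instance, an assembly is narrow if its tiles at distance $n$ from the seed lie within $o(n)$ of finitely many rays. We prove that **if all terminal assemblies of a system are narrow, then one of them is ultimately periodic along finitely many rays, and such an assembly can be computed** (Theorem 7.2). Nothing is assumed about conflicts between paths, mismatches or the finite seed.

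Narrow regions are enough for computation in the cooperative model. The binary counter has logarithmic width, and any Turing machine can be slowed down until its space is sublinear in its time. At temperature 1, our theorem excludes every such construction, confluent or not. It also determines the narrow shapes that self-assemble.

We do not prove the full conjecture. The theorem says nothing further about a system that has a terminal assembly spreading over an arc, so it does not replace the description of grids and combs in [6, 8].

In a confluent system two paths that meet can be merged, as in the co-growth of [6]. Here one of them blocks the other, and we use three tools instead.

- We grow branches from left to right, so that a collision with earlier growth encloses everything on the left of the current path. This leads to *safe* nodes, which can be completed whatever was grown before them.
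- We close the infinitely many side branches of a periodic path at once on a cylinder. Cutting this growth at its outermost tile leaves finitely many open branches. We call the result a *cap*.
- If some node is unsafe, we find *pivots*, from which growth can be continued according to a single glue. Chaining pivots gives a periodic structure that cannot exist.

Left and right regions, combs and the use of easternmost crossings follow [6]. The last of these, and the priority given to right turns, also appear as visibility and right priority in [9, 10].

Section 2 contains the definitions. Section 3 splits the growth of a narrow system into channels. Nodes and caps are introduced in Section 4 and safe nodes in Section 5. Section 6 proves that the nodes occurring in a channel are safe. The main theorem and its consequences are in Section 7, and Section 8 concludes.

## 2 Definitions

**Tile assembly systems.** A *tile type* carries at most one glue on each side. An *assembly* is a partial map from $\mathbb Z^2$ to tile types. Its *binding graph* joins adjacent positions whose abutting sides carry the same glue. A (temperature-1) *tile assembly system*, or TAS, is a pair $(T,\sigma)$, where $T$ is a finite set of tile types and the *seed* $\sigma$ is a finite assembly with connected binding graph.

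An assembly is *producible* if it extends $\sigma$ by tiles of $T$ and has a connected binding graph. It is *terminal* if, moreover, it has no proper producible extension. Every producible assembly extends to a terminal one.

A set $X$ *strictly self-assembles* if it is the domain of every terminal assembly. It *weakly self-assembles* if, in every terminal assembly, it is the set of positions of some designated tile types.

**Tips and paths.** A *state* is a pair $(\delta,g)$, where $\delta$ is a unit lattice vector and $g$ is a glue that some type of $T$ carries on its side $-\delta$. We fix one such type for each state. The number of states is denoted by $N$.

A *tip* with state $(\delta,g)$ is an oriented edge from $z$ to $z+\delta$ such that the tile at $z$ carries $g$ on its side $\delta$. If $z+\delta$ is free, to *grow* the tip is to put the fixed type there. The tips leaving $z+\delta$, other than towards $z$, are its *children*, and they are ordered from left to right.

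A *grown* assembly is obtained from $\sigma$ by growing tips. It consists of $\sigma$ and a forest attached to it, and it is producible. It is terminal as soon as all its tips end at occupied positions.

A *path* is a finite or infinite sequence of tips, each a child of the previous one. We identify it with a polygonal curve. A simple infinite path is *ultimately periodic* if its sequence of states is. Its tail is then mapped into itself by a non-zero translation, called a *period*, which gives the *direction* of the path.

**Narrow sets and combs.** A unit vector is an *asymptotic direction* of $X\subseteq\mathbb Z^2$ if it is a limit of $z_n/|z_n|$ with $z_n\in X$ and $|z_n|\to\infty$. The set $X$ is *narrow* if its asymptotic directions contain no arc of positive length. An assembly is narrow if its domain is.

A *comb* is a grown assembly that contains:

- an ultimately periodic path with period $u$;
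- the translates by $0,u,2u,\dots$ of an infinite periodic path whose period $w$ is not collinear with $u$.

Its domain contains a set $a+\mathbb Nu+\mathbb Nw$, so a comb is not narrow.

**Ray-periodic assemblies.** An *arithmetic progression* is a set $a+\mathbb Nb\subseteq\mathbb Z^2$, where $b$ may be zero. An assembly is *ray-periodic* if the positions of each tile type form a finite union of arithmetic progressions.

We use Büchi's theorem [3] in the following form. It is decidable whether a monadic second-order sentence holds in some infinite word, and if it does, one can compute an ultimately periodic word in which it holds.

**Lemma 2.1 (periodic choice).** *If a TAS has a terminal assembly within bounded distance of finitely many half-lines of rational direction, then it has a ray-periodic terminal assembly. An algorithm finds one in that case.*

*Proof.* Let $W$ be the set of lattice points within distance $r$ of finitely many rational half-lines from the origin. Outside a finite set, $W$ is a union of mutually non-adjacent half-strips. Cut each half-strip into consecutive translates of a finite block.

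An assembly inside $W$ is then an infinite word. Its first letter describes the finite set, and its $n$-th letter describes the $n$-th block of every half-strip. Extending $\sigma$, having a connected binding graph and admitting no further tile are all monadic second-order properties of this word. Büchi's theorem decides whether $W$ contains a terminal assembly and, if so, gives a ray-periodic one. The algorithm tries all sets $W$ in turn. ∎

## 3 Narrow Systems Grow in Channels

Even when each terminal assembly is narrow, their union need not be. We first show that a finite amount of growth makes some directions unreachable.

**Lemma 3.1 (free sector).** *Suppose that every terminal assembly is narrow. Let $\alpha$ be a finite grown assembly and $I$ an open arc. There are a finite grown assembly $\alpha'\supseteq\alpha$ and an open arc $J\subseteq I$ such that the assemblies grown from $\alpha'$ cover, altogether, only finitely many positions with direction in $J$.*

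*Proof.* Suppose not. List the open subarcs of $I$ with rational endpoints as $J_1,J_2,\dots$, each infinitely often. Starting from $\alpha$, at stage $n$ extend the current finite assembly by a finite path reaching a position of norm at least $n$ with direction in $J_n$. Every direction of $I$ is asymptotic for the union of these assemblies, hence for any terminal extension of it. This is a contradiction. ∎

From now on a *line* is a horizontal line of half-integer height. A vector $(a,b)\in\mathbb Z^2$ is *short* if $1\le b\le N$. A sector $\{|x|\le My\}$ contains finitely many short vectors.

**Definition 3.2 (channel).** Let $\alpha_0$ be a finite grown assembly, and let $U$ be the set of positions covered by assemblies grown from $\alpha_0$. A *channel* is a set $F\subseteq U$ lying above a line $\lambda_0$ and inside a sector $\{|x|\le My\}$, together with a rational direction $d$ pointing upwards, such that:

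1. $F$ misses $\alpha_0$, and every lattice edge between $F$ and $U\setminus F$ crosses $\lambda_0$;
2. every ultimately periodic path that can be grown from $\alpha_0$, has its tail in $F$ and has a short period, has direction $d$.

The finitely many edges in item 1 are the *gates* of $F$. We also call channels the sets that satisfy this definition after a rotation by a multiple of a quarter turn.

**Lemma 3.3 (channel decomposition).** *If every terminal assembly is narrow, then for some $\alpha_0$ the set $U$ is the disjoint union of a finite set and finitely many channels.*

*Proof.* Apply Lemma 3.1 successively to small arcs around the four diagonal directions. An arc $J$ provided by the lemma keeps its property when the assembly is enlarged.

Four closed arcs of the circle remain. Each lies in an open coordinate half-plane and so, after rotation, contains finitely many directions of short vectors. Apply the lemma again between any two consecutive such directions, and let $\alpha_0$ be the final assembly.

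Outside a finite set, $U$ now lies in finitely many closed sectors that meet only at the origin. Each contains at most one direction of a short vector. Take that direction as $d$, or any rational upward direction if there is none. The part of $U$ in one sector beyond a distant line is a channel. ∎

In Sections 4 to 6 we fix a channel $(F,d)$ of a TAS **that has no comb**. A set is *thin* if it lies within bounded distance of the half-line $\mathbb R_+d$.

To *close* a tip ending in $F$ is to grow a thin set of its descendants inside $F$, so that the tip and all new tips end at occupied positions or leave $F$ through a gate. Our aim is to close tips.

## 4 Basic Structures

### 4.1 Nodes

**Definition 4.1 (node).** A *node* consists of a *spine* $\gamma$, a tip $\tau$ and two *obstacles* $L$ and $R$, as follows.

- The spine is a simple curve. It comes from infinity heading west along a line, and this part is called the *wall*. It then turns north at the midpoint of a tip and follows a finite path, which $\tau$ continues. The spine may consist of the wall alone, in which case $\tau$ is the upper half of a northward tip.
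- The obstacles are unions of segments, and $R$ is bounded. Each point of $L$ is joined to $\gamma$ by an arc in $L$ that arrives on the left side of the curve $\gamma\tau$. The same holds for $R$ on the right side.

The node is *blocked* if $\tau$ meets $\gamma\cup L\cup R$ at a point other than its origin. Otherwise its *children* are the nodes with spine $\gamma\tau$, a child of $\tau$ as tip, and the same obstacles.

Nodes arise from assemblies in the following way. Let $\alpha$ be grown from $\alpha_0$ with $\alpha\cap F$ thin, and let $\tau$ be a tip of $\alpha$ ending in $F$. Draw each tile of $\alpha\cap F$ with the edge from its parent, cut at $\lambda_0$. This gives a forest with finitely many roots, all on $\lambda_0$.

Let $\gamma$ follow $\lambda_0$ from the east and then follow the ancestors of $\tau$ in this forest. The western part of $\lambda_0$ and the rest of the forest are attached on the left or on the right of $\gamma\tau$, and they form $L$ and $R$. If $R$ is bounded, this is the *real node* of $\tau$. Its descendants are blocked exactly when they end at an occupied position or leave $F$.

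A *path from* a node $x$ is a sequence of nodes starting with $x$, each a child of the previous one. Its *right nodes* are the siblings that branch off to its right, and its *left nodes* are defined likewise.

A finite path from $x$ *hits the left* if its last tip is blocked, and the first point where this happens lies on the obstacle $L$ of $x$ or is reached from the left on the spine $\gamma$ of $x$.

**Lemma 4.2 (sealing).** *Let $P$ be a path from a node $x$.*

1. *If $P$ hits the left, its left nodes point into a bounded region enclosed by $P$, $\gamma$ and $L$.*
2. *If $P$ is infinite and thin, and $L$ contains a thin infinite path, the left nodes of $P$ point into a thin region enclosed by $P$, $\gamma$ and $L$.*

*Proof.* In case 1, form a simple closed curve from $P$, an arc of $L$ (possibly empty) and a final piece of $\gamma$, and orient it like $P$. The curve joins $\gamma$ from the left, so the remaining initial part of $\gamma$ lies on its right side. That part is unbounded, so the left side is the bounded one.

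In case 2, form a simple bi-infinite curve from the infinite path of $L$ traversed backwards, an arc of $L$, a final piece of $\gamma$, and $P$. It lies in a convex half-strip $\Sigma$ of direction $d$. The initial part of $\gamma$ again lies on its right side, and it leaves $\Sigma$. The complement of $\Sigma$ is connected, so it lies on the right side. Hence the left side is contained in $\Sigma$. ∎

### 4.2 Caps

**Definition 4.3 (cap).** Let $P$ be an ultimately periodic path of direction $d$ from a node $x$. A *cap* of $P$ is a thin tree $Y\supseteq P$, obtained by growing tips on the right of $P$ and avoiding the spine and obstacles of $x$, such that:

1. all tips of $Y$ on the right of $P$ end in $Y$, except for finitely many *open tips*;
2. no part of $Y$ branches off to the right of the path leading to an open tip.

An open tip defines an *open node*. Its spine is extended along the ancestors of the tip, and the rest of $Y$ is added to $L$. Open nodes are ordered from left to right.

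**Lemma 4.4 (caps exist).** *Let $P$ be an ultimately periodic path of direction $d$ from a node $x$. If its tail is a translate of the tail of a path grown from the seed, then $P$ has a cap.*

*Proof.* Let $u$ be a period of $P$ and let $\hat P$ be the bi-infinite periodic extension of its tail. Let $f$ be a linear form with $f(u)=0$ that increases towards the right of $\hat P$. Grow tips on the right of $\hat P$ for as long as possible, always growing a tip together with all its translates by $\mathbb Zu$.

*This process stops.* Otherwise, König's lemma gives an infinite path that starts on the right of $\hat P$, avoids $\hat P$, and is simple modulo $u$.

The right side of $\hat P$ modulo $u$ is a half-cylinder, which we cut into translates of a finite block as in Lemma 2.1. Describe a path in it by labelling each visited position with the tips that enter and leave it. By Büchi's theorem there is such a path $Q$ with an ultimately periodic labelling.

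After its last visit to the non-periodic part, $Q$ passes through two positions that differ by a multiple of the period of the labelling. From then on it repeats itself. So $Q$ is ultimately periodic, with a period $w$ such that $f(w)>0$.

The translates $Q+ku$ are pairwise disjoint and avoid $\hat P$. For large $k$ they also avoid any given finite set. They can therefore all be attached to the path grown from the seed that has the same tail as $P$. This gives a comb, which is excluded.

*Cutting the result.* We obtain a $u$-invariant forest $Z$, finite modulo $u$, such that every tip on the right of $\hat P$ ends in $\hat P\cup Z$. Choose a vertex $z$ of $\hat P\cup Z$ that maximises $f$ and lies far along $P$. Let $E$ be the path from $x$ to $z$, and let $\ell$ be a half-line from $z$, parallel to an axis, along which $f$ increases. Then $\ell$ meets $\hat P\cup Z$ only at $z$, and no tip points along it.

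Let $G$ be the region between $P$ and $E\ell$ beyond the point where they separate, and put
$$Y=P\cup E\cup(Z\cap G).$$
A tip that points into $G$ ends at a vertex of $\hat P\cup Z$ in $G$ or on its boundary, so it ends in $Y$. The only other tips on the right of $P$ are the finitely many that branch off to the right of $E\ell$. Nothing has been grown to their right.

Finally, the trees of $Z$ have bounded size. So for $z$ far enough, $Y\setminus P$ misses $\gamma$, $R$ and the non-periodic part of $P$. It lies on the right of the curve $\gamma P$, while $L$ lies on the left, so it misses $L$ too. ∎

## 5 Safe Nodes

**Definition 5.1 (safe node).** The *safe* nodes form the least set such that a node $x$ is safe whenever one of the following holds.

- **(S1)** $x$ is blocked, or all its children are safe.
- **(S2)** Some path from $x$ hits the left, and all its right nodes are safe.
- **(S3)** Some ultimately periodic path of direction $d$ from $x$ has only safe right nodes, and it has a cap all of whose open nodes are safe.

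Safety is invariant under translations. Each safe node has an ordinal rank, namely the stage at which it enters this set.

The next lemma shows that safety survives arbitrary additional growth on the left.

**Lemma 5.2 (safe tips can be closed).** *Let $x$ be a safe node. Let $x'$ be a real node with the same spine, tip and right obstacle as $x$, whose left obstacle $L'$ contains that of $x$. Assume*

> $(*)$ *the forest in $L'$ contains an infinite path, or no ultimately periodic path of direction $d$ starts from $x'$.*

*Then the tip of $x'$ can be closed.*

*Proof.* We use induction on the rank of $x$. Condition $(*)$ passes to the real nodes of descendants, also after further growth. If $x'$ is blocked there is nothing to do.

*Rule (S1).* Grow the tip and close its children from left to right. When a child is treated, everything grown from its siblings lies on its left, so the induction hypothesis applies.

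*Rule (S2).* Grow the path until its first tip that is blocked in $x'$. Either this is its last tip or it is blocked by $L'$. In both cases the grown part hits the left.

Grow the descendants of its left nodes inside $F$ for as long as possible. By Lemma 4.2 this adds a bounded set. Then close its right nodes from left to right, that is, starting with those nearest to its end. Each of them is safe. At its turn, all new tiles other than its ancestors lie on its left, so the induction hypothesis applies.

*Rule (S3).* If the periodic path $P$ is blocked in $x'$, it is blocked by $L'$, and we proceed as for (S2).

Otherwise, by $(*)$, $L'$ contains an infinite path, and this path is thin. The cap avoids $L'$, because $L'$ lies on the left of $\gamma P$. Grow the cap. Then grow the descendants of the left nodes of $P$ inside $F$ for as long as possible. By Lemma 4.2 this adds a thin set. Finally, close the open tips from left to right. Item 2 of Definition 4.3 ensures that the induction hypothesis applies to each.

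In every case we have added finitely many thin sets. ∎

## 6 Every Real Node is Safe

### 6.1 Courses and pivots

We move between nodes in two ways.

- A *step* goes from an unblocked node to a child all of whose right siblings are safe.
- A *jump* from $x$ uses an ultimately periodic path of direction $d$ from $x$ with safe right nodes, together with a cap of this path. It goes to an open node such that all open nodes on its right are safe.

A *course* is a sequence of steps and jumps. A node is *accessible* from $x$ if a finite course leads to it from $x$. A course without jumps is the same as a path with safe right nodes.

By (S1), an unsafe node is unblocked and has an unsafe child, and its rightmost unsafe child is reached by a step. So an infinite path of unsafe nodes, made of steps, starts from every unsafe node.

A node $x$ is *genuine* if some finite course from a real node can be continued, up to one fixed translation, by every course from $x$. Real nodes are genuine, and so are the nodes accessible from a genuine node.

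Whatever a course from a genuine node draws can really be grown, and it lies in a fixed translate of $F$. In particular, these courses cross each line in only finitely many edges, and their infinite paths go north to infinity.

**Definition 6.1 (pivot).** Let $v$ be an unsafe node whose tip crosses a line northwards at a point $p$. Let $\rho$ be the part of this line east of $p$.

An *exit* is a node other than $v$, accessible from $v$, whose tip meets $\rho$ while its spine meets $\rho$ only at $p$. The node $v$ is a *pivot* if $\rho$ meets neither its spine nor its right obstacle, and every exit is safe.

The *slit node* $v^\circ$ has wall $\rho$, the upper half of the tip of $v$ as its tip, and empty obstacles.

Up to translation, there are at most $N$ slit nodes.

**Lemma 6.2 (pivots exist).** *Let $x$ be genuine and unsafe, and let $\lambda$ be a line above its spine, its tip and its right obstacle. Then some pivot crossing $\lambda$ is accessible from $x$.*

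*Proof.* Call a node a *candidate* if it is unsafe, it is accessible from $x$, its tip crosses $\lambda$ northwards, and its spine does not meet $\lambda$ east of this crossing.

Take any unsafe node accessible from $x$, and prolong its spine by an infinite path of unsafe nodes. The resulting simple bi-infinite curve meets $\lambda$ finitely often, and at least once. The right side of the wall is its northern side, so the far eastern part of $\lambda$ lies on the right of the curve. Hence *the easternmost crossing of $\lambda$ by the curve is northwards*.

Applying this to $x$ shows that candidates exist. They cross $\lambda$ in finitely many edges, so we can choose a candidate $v$ whose crossing point $p$ is easternmost.

Suppose that $v$ has an unsafe exit, and apply the observation above to that exit. The easternmost crossing is now strictly east of $p$. It therefore belongs to the exit or to a later node of the infinite path. That node is a candidate, contrary to the choice of $v$. So $v$ is a pivot. ∎

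### 6.2 Forgetting the past

The next lemma takes the place of co-growth. It says that the past of a pivot never interferes with a course chosen without knowledge of that past.

**Lemma 6.3 (transfer).** *If $v$ is a pivot, then $v^\circ$ is unsafe, and every course from $v^\circ$ is also a course from $v$, with the same tips and caps.*

*Proof.* Let $\gamma$, $L$ and $R$ be the spine and obstacles of $v$, and call their union the *past*. Let $\Gamma$ be the simple bi-infinite curve that follows $\gamma$, continues to $p$, and then runs east along $\rho$. The upper half of the tip of $v$ is on the left of $\Gamma$, and $R$ is on its right. This gives two facts.

**(A)** A path from $v$ that has not yet met the past or $\rho$ beyond $p$ can next meet only $L$, or $\gamma$ from the left, or $\rho$ from the north.

**(B)** Suppose that an infinite path $P$ from $v$ meets neither the past nor $\rho$ beyond $p$. Then the region between $\rho$ and $P$ contains no point of the past. Indeed, this region is on the left of $\Gamma$, which excludes $\gamma$ and $R$. It is also on the right of $\gamma P$, which excludes $L$.

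Let $z$ be obtained from $v^\circ$ by passing to children and open nodes. Provided that the tiles drawn on the way avoid the past, let $z'$ be the node obtained from $v$ in the same way.

**Claim.** *If $z$ is safe and $z'$ is accessible from $v$, then $z'$ is safe.*

We use induction on the rank of $z$. We may assume that $z'$ is not blocked.

*Rule (S1).* If $z$ is blocked, it can only be blocked by the wall $\rho$. Then $z'$ is an exit, and it is safe because $v$ is a pivot. Otherwise all children of $z$ are safe. Take the children of $z'$ from right to left. Each is accessible because those before it are safe, so each is safe by induction. Hence $z'$ is safe.

*Rule (S2).* Follow the same path from $z'$. In the same way, its right nodes are successively accessible and therefore safe, for as long as the path has not met the past.

If the path meets the past, then by (A) it hits the left. If it does not, it ends with the same collision as the path from $z$. By (A), that collision is not with $\rho$ from the south, so the path again hits the left. In both cases $z'$ is safe by (S2).

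*Rule (S3).* Follow the periodic path from $z'$. If it meets the past, then $z'$ is safe by (S2), as above. Otherwise all its right nodes are safe, and by (B) the cap avoids the past. Taken from right to left, the open nodes are accessible by jumps, so they are safe by induction. Hence $z'$ is safe by (S3).

This proves the claim. Taking $z=v^\circ$ shows that $v^\circ$ is unsafe.

Now follow a course from $v^\circ$, starting at $v$ instead. By the claim, the safety conditions required by its steps and jumps hold one after another, as long as the past is not met.

Suppose that the past is met before the first jump, or along the periodic path of that jump. By (A) we then have a path from $v$ that hits the left and has safe right nodes. This makes $v$ safe, which is false.

The cap of the first jump and the remainder of the course lie between $\rho$ and the periodic path of that jump. By (B) they avoid the past. So the whole course is a course from $v$. ∎

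### 6.3 Chaining the pivots

**Theorem 6.4.** *In a channel of a TAS without a comb, every real node is safe.*

*Proof.* Suppose that some real node is unsafe. Let $\mathcal S$ be the set of genuine unsafe slit nodes, up to translation. By Lemma 6.3, the slit node of a genuine pivot belongs to $\mathcal S$. By Lemma 6.2, $\mathcal S$ is therefore non-empty, and it has at most $N$ elements.

For each $s\in\mathcal S$ we choose a finite course $\kappa(s)$ from $s$ to a pivot.

1. Suppose that an ultimately periodic path of direction $d$ with safe right nodes starts from $s$. It has a cap by Lemma 4.4. Since $s$ is unsafe, some open node is unsafe. Jump to the rightmost such node, and continue to a pivot by Lemma 6.2.
2. Otherwise, use Lemma 6.2 to reach a pivot on the line just above the wall of $s$. This course has no jump. Indeed, the steps before its first jump, followed by the periodic path of that jump, would put us in case 1.

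Let $s^+\in\mathcal S$ be the slit node of the pivot reached by $\kappa(s)$.

By Lemma 6.3, any course from $s^+$ can be appended to $\kappa(s)$. By induction on the number of factors, every finite concatenation $\kappa(s)\kappa(s^+)\kappa(s^{++})\cdots$ is a course from $s$. Choose $s$ on a cycle of the map $s\mapsto s^+$. We obtain an infinite periodic course from $s$, and its spine is a periodic path with some upward period $u$.

*Suppose that the cycle contains no jump.* Then each factor rises by exactly one line, so $u$ is short. Since $s$ is genuine, Definition 3.2 shows that $u$ has direction $d$. The spine is then a periodic path of direction $d$ from $s$ with safe right nodes. So $\kappa(s)$ was chosen by case 1 and contains a jump, a contradiction.

*Suppose that the cycle contains a jump*, with periodic path $P$ of period $w$. The course draws the tail of $P+ku$ for every $k\ge0$. These tails are pairwise disjoint, because each is part of the left obstacle when the later ones are drawn.

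If $u$ and $w$ were collinear, some positive multiple of $u$ would be a multiple of $w$, and two of the tails would intersect. So they are not collinear. Since $s$ is genuine, the spine and the tails can be grown together, and they form a comb. This is again a contradiction. ∎

## 7 Construction of a Ray-Periodic Terminal Assembly

Sections 4 to 6 remain valid when left and right are exchanged. We use both versions.

**Lemma 7.1 (closing a tip).** *Let $F$ be a channel of a TAS without a comb, and let $\alpha$ be grown from $\alpha_0$ with $\alpha\cap F$ thin. Then every tip $\tau$ of $\alpha$ ending in $F$ can be closed.*

*Proof.* Consider the parts of the forest on the left and on the right of $\tau$. By König's lemma, an infinite part contains an infinite path, and this path is thin.

*Both parts are infinite.* Join an infinite path on the left to one on the right, through the forest and $\lambda_0$. This gives a thin bi-infinite curve that separates $\tau$ from the far end of the wall. As in Lemma 4.2, the side containing $\tau$ is thin. So growing the descendants of $\tau$ inside $F$ for as long as possible closes $\tau$.

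*Exactly one part is infinite.* By symmetry, assume that it is the left one. The real node of $\tau$ is safe by Theorem 6.4 and satisfies $(*)$, so Lemma 5.2 applies.

*Both parts are finite.* If no ultimately periodic path of direction $d$ starts from the real node of $\tau$, then $(*)$ holds and we conclude in the same way.

Otherwise, grow such a path with a cap on each side, using Lemma 4.4 and its mirror image. Finitely many open tips remain, and each has an infinite path on one side. Close them one after another by the first two cases. ∎

**Theorem 7.2.** *Every TAS has a terminal assembly that is ray-periodic or is not narrow. There is an algorithm that, given a TAS all of whose terminal assemblies are narrow, returns a ray-periodic terminal assembly.*

*Proof.* Suppose that all terminal assemblies are narrow. Then there is no comb. Take $\alpha_0$ and the channels given by Lemma 3.3, and repeat the following round, starting from $\alpha_0$.

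1. Grow tips that end outside the channels, for as long as possible. This adds finitely many tiles.
2. Close, one after another, the finitely many tips that enter a channel through a gate, using Lemma 7.1.

After a round, every tip that can still be grown is a gate. There are finitely many gates and each is used at most once, so the process stops after finitely many rounds.

The result is terminal, and it is thin in each channel. It thus lies within bounded distance of finitely many rational half-lines, and Lemma 2.1 gives both assertions. ∎

The same argument applies to a system confined to one cone, even if it spreads. It shows that forcing unbounded width requires two independent periodic paths.

**Theorem 7.3.** *Suppose that all producible assemblies of a TAS lie in a cone $\{|x|\le M(y+M)\}$. Then the TAS has a ray-periodic terminal assembly within bounded distance of one half-line, or it can grow two ultimately periodic paths with different directions.*

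*Proof.* Suppose that all ultimately periodic paths that can be grown have the same direction. Then there is no comb, and for $\alpha_0=\sigma$ the part of $U$ above a high line is a channel. The rest of $U$ is finite, so the proof of Theorem 7.2 applies. ∎

**Corollary 7.4 (no computation).** *No algorithm maps each Turing machine to a TAS with narrow terminal assemblies and a designated tile type in such a way that*

- *if the machine halts, every terminal assembly contains that type;*
- *if it does not halt, no terminal assembly does.*

*The same holds if "contains that type" is replaced by "is finite".*

*Proof.* Computing a ray-periodic terminal assembly and inspecting it would decide the halting problem. ∎

The input of the machine may be encoded in the tile set, in the seed, or in both.

**Corollary 7.5 (patterns and shapes).**

1. *A set that weakly self-assembles in a TAS with narrow terminal assemblies is a finite union of arithmetic progressions.*
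2. *A non-empty connected narrow set $X$ strictly self-assembles at temperature 1 if and only if it is a finite union of arithmetic progressions. In that case it also does so in a confluent system.*

*Proof.* Item 1 and the necessity in item 2 follow from Theorem 7.2.

Conversely, let $X$ be connected and a finite union of arithmetic progressions. Encode it by an ultimately periodic word as in Lemma 2.1. By Büchi's theorem, $X$ has a rooted spanning tree whose parent pointers are ultimately periodic.

Let $K$ be a finite set that contains the root, the non-periodic part and its neighbours, and is closed under taking parents. Give each point of $K$ its own tile type. Give every other point a type that records its half-strip and its position modulo the period. The type of a point then determines the side of its parent, and the sides and types of its children.

On each tree edge put a glue naming the type of the child, and use no other glues. With the root as seed, the only exposed glues point towards children, and each accepts exactly one type. This system is confluent and assembles $X$. ∎

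**Example.** The following connected sets are narrow and are not finite unions of arithmetic progressions:

- $\{(x,y): y\ge1,\ 0\le x\le\log_2 y\}$, the shape of a binary counter;
- $\{(x,y): y\ge0,\ 0\le x\le\sqrt y\}$;
- the lattice points within distance 2 of a half-line of irrational slope.

None of them strictly self-assembles at temperature 1 in any system, confluent or not.

## 8 Conclusion

We have shown that a planar temperature-1 system cannot enforce any growth between bounded width and spreading over an arc. If all its terminal assemblies are narrow, there is always an order of attachment that makes the result periodic. The terminal assembly we find can be computed, which gives a limit on computation as well as on shapes.

Planarity enters through the sealing lemma. It turns a collision, which could otherwise be used to read information, into a way of finishing a branch. Narrowness is used to exclude combs and to leave both sides of each periodic direction free.

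The main remaining question is whether every temperature-1 system has a semilinear terminal assembly. An effective form of this statement would settle the conjecture in full.

Our argument stops at the region between two non-parallel periodic paths. There a growing path can follow either boundary and react to its shape, so its behaviour is no longer described by one of finitely many slit nodes. Extending the transfer lemma to this situation seems to be the natural next step.
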